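# Chern–Mather classes from small resolutions, by the Poincaré–Hopf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones proved that if the intersection complex of a variety has irreducible characteristic cycle, then its Chern–Mather class is the pushforward of the Chern class of any small resolution. The standard proof combines MacPherson's theorem with the Dubson–Kashiwara index formula. We give a short direct proof that uses neither. It compares two top Chern classes and applies the Poincaré–Hopf theorem to the preimage of a small spherical shell.

## 1. The theorem and earlier proofs

Varieties are complex and irreducible. Let $X$ be a closed $d$-dimensional subvariety of a smooth $m$-dimensional variety $M$. For a closed subvariety $Y\subset M$, let $\Lambda_Y\subset T^*M$ be the closure of the conormal bundle of $Y_{\rm reg}$. It is irreducible of dimension $m$.

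Let $\nu:\hat X\to X$ be the Nash blowup, with tautological rank $d$ subbundle $\hat T\subset\nu^*TM$. The Chern–Mather class is
$$c_{\rm M}(X)=\nu_*\big(c(\hat T)\cap[\hat X]\big).$$
A resolution is a proper birational morphism $f:Z\to X$ with $Z$ smooth. It is *small* if $\operatorname{codim}\{x:\dim f^{-1}(x)\ge i\}>2i$ for all $i>0$.

**Theorem** (Jones [Jo, Theorem 3.3.1]). *Suppose that the characteristic cycle of $IC_X$ is irreducible, that is, has no component other than $\Lambda_X$. Then for every small resolution $f:Z\to X$,*
$$c_{\rm M}(X)=f_*\big(c(TZ)\cap[Z]\big)\quad\text{in } A_*(X).$$

The equality holds in the integral Chow group of $X$. Neither projectivity nor normality is assumed.

**Earlier proofs.** The shortest proof I know is Jones's, as streamlined by Jeon [Je, §2.2]:
$$c_{\rm M}(X)=c_*(\mathrm{Eu}_X)=c_*(f_*\mathbf 1_Z)=f_*c_*(\mathbf 1_Z).$$
This line places all the difficulty in two major theorems about the local Euler obstruction $\mathrm{Eu}$. The second equality uses the Dubson–Kashiwara index formula [D, K1]. The third is MacPherson's solution of the Deligne–Grothendieck conjecture [M].

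Another route is the functorial theory of Lagrangian cycles, with its general direct image theorem [S, Ke, KS]. Aluffi [A2] uses it for "trim" resolutions, a special class of small resolutions. Graham, Jeon and Larson [GJL] give a criterion for irreducibility and then invoke Jones's theorem.

**What is new.** The contribution is the proof. The standard argument needs one theorem to bring in the Euler obstruction and another to remove it. The argument in §3 replaces both, and the Euler obstruction never appears. It also needs no constructible functions, graph construction, Segre classes, or direct image theorem for characteristic cycles. It takes more space than the line above, but it proves what that line cites, using only the textbook facts in §2.

Steps 1 and 2 adapt the conormal viewpoint of Sabbah and Kennedy [S, Ke]. The coefficients compared in Step 1 form what Aluffi calls a shadow [A1]. The identity in Step 3 is a case of the known direct image theorem. I prove it directly, using a sphere chosen by Sard's theorem, which reduces it to ordinary Morse theory on a smooth compact manifold with boundary. I have not seen this argument elsewhere.

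## 2. Definitions and standard facts

**The characteristic cycle.** We use the standard Morse-theoretic definition ([K2], [SV, §2]). Let $F$ be a complex on $M$, constructible for a Whitney stratification with connected strata. Let $S$ be a stratum and $x\in S$. A *test function* is a real-valued real analytic function $\rho$ near $x$ such that:

- $\rho(x)=0$;
- the covector $\partial\rho(x)$ lies in $\Lambda_{\overline S}$ and in no $\Lambda_{\overline{S'}}$ with $S'\ne S$;
- $\rho|_S$ has positive definite Hessian at $x$.

Here $\partial\rho$ is the $(1,0)$-part of $d\rho$, so $d\rho=2\operatorname{Re}\partial\rho$. Up to a sign fixed by convention, the coefficient of $\Lambda_{\overline S}$ in $CC(F)$ is the Euler characteristic of the *Morse group*
$$H^*\big(R\Gamma_{\{\rho\ge0\}}F\big)_x=\varinjlim_{U\ni x}H^*\big(U,\,U\cap\{\rho<0\};F\big).$$
Any adapted stratification and any test function may be used. The description by complex links computes the same Morse group, up to shift [GM2, Part II].

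**Smallness** enters only through the isomorphism $IC_X\cong Rf_*\mathbb C_Z[d]$ of [GM1, §6.2], whose proof we recall. The right side is self-dual and equals $\mathbb C[d]$ on a dense open subset of $X$. For $j>0$, smallness implies that the set where $H^j(f^{-1}(x))\neq0$ has codimension greater than $j$. These properties characterize $IC_X$.

Besides Sard's theorem, generic smoothness and proper base change, we use three facts.

**(A) Projective bundles** [F, Theorem 3.3]. Let $q:P\to X$ be the bundle of lines in a vector bundle of rank $m+1$, and let $h=c_1(\mathcal O(1))$. Every class in $A_m(P)$ is uniquely of the form $\sum_{k=0}^m h^k\cap q^*\alpha_k$ with $\alpha_k\in A_k(X)$.

**(B) Localized top Chern classes** [F, Proposition 14.1 and §19.2]. A section $s$ of a rank $d$ bundle on an $n$-dimensional variety $V$ defines a class $\mathbf Z(s)\in A_{n-d}(\{s=0\})$. Its image in $A_*(V)$ is the top Chern class of the bundle. It commutes with restriction to open sets, and it is the class of the zero scheme when $s$ is regular. Its Borel–Moore class is $u\cap[V]$, where $u$ is the pullback of the Thom class by $s$.

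**(C) Poincaré–Hopf.** Let $N$ be a compact oriented manifold with boundary. Let $\varphi:N\to[-\varepsilon,\varepsilon]$ be smooth, with $\partial N=\varphi^{-1}(\pm\varepsilon)$ and no critical point on $\partial N$. Then the total index of $d\varphi$ is $\chi(N,\varphi^{-1}(-\varepsilon))$.

The total index is the pullback of the Thom class evaluated on $N$, so the zeros need not be isolated. One obtains (C) by perturbing $\varphi$ in the interior to a Morse function and counting handles.

## 3. Proof of the theorem

We also write $f$ for the proper map $Z\to M$.

### Step 1. Two top Chern classes

Let $q:P=\mathbb P(T^*M|_X\oplus\mathcal O)\to X$ be the projective completion of $T^*M|_X$. For $Y\subset X$, let $\overline\Lambda_Y$ be the closure of $\Lambda_Y$ in $P$.

Suppose we are given a proper birational morphism $g:W\to X$, a rank $d$ bundle $E$ on $W$, and a map $g^*T^*M\to E$. Let $p:W\times_XP\to P$ be the projection. On $W\times_XP$, the composite
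$$\mathcal O(-1)\to g^*T^*M\oplus\mathcal O\to g^*T^*M\to E$$
is a section $s$ of $E(1)$. Since $c_d(E(1))=\sum_k h^kc_{d-k}(E)$, the projection formula gives
$$p_*\mathbf Z(s)=\sum_{k=0}^d h^k\cap q^*g_*\big(c_{d-k}(E)\cap[W]\big)\quad\text{in }A_m(P).\tag{1}$$

Apply this first to $W=\hat X$ and the surjection $\nu^*T^*M\to\hat T^*$, with kernel $C$. The section is regular, with zero scheme $\mathbb P(C\oplus\mathcal O)$. Over $X_{\rm reg}$ the bundle $C$ is the conormal bundle, so this zero scheme maps birationally onto $\overline\Lambda_X$. Thus the class (1) is $[\overline\Lambda_X]$.

From now on take $W=Z$ and the codifferential $f^*T^*M\to T^*Z$. It suffices to prove that again
$$p_*\mathbf Z(s)=[\overline\Lambda_X].\tag{2}$$
Indeed, (A) then allows us to compare coefficients in the two instances of (1):
$$f_*\big(c_i(T^*Z)\cap[Z]\big)=\nu_*\big(c_i(\hat T^*)\cap[\hat X]\big)\quad\text{for all }i.$$
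Multiplying by $(-1)^i$ and summing gives the theorem.

### Step 2. The error is a sum of conormal varieties

On the open subset $f^*T^*M$ of $Z\times_XP$, the section is $s(z,\xi)=\xi\circ df_z$. The full zero set of $s$ is the closure of
$$K=\{(z,\xi)\in f^*T^*M:\ \xi\circ df_z=0\}.$$

Let $K'$ be an irreducible component of $K$, and let $Y$ be the closure of its image in $X$. At a general point $(z,\xi)\in K'$, the differential of $K'\to Y$ is surjective, by generic smoothness. Hence $T_{f(z)}Y\subset df(T_zZ)\subset\ker\xi$. It follows that $p(K')\subset\Lambda_Y$.

So $p(K)$ lies in a finite union $L=\bigcup_Y\Lambda_Y$, taken over distinct subvarieties $Y\subset X$, one of which is $X$. The closure $\overline L$ has pure dimension $m$. Therefore
$$p_*\mathbf Z(s)=\sum_Y n_Y[\overline\Lambda_Y]\quad\text{in }A_m(\overline L)$$
for unique integers $n_Y$. Over a dense open subset of $X$, both $f$ and $\nu$ are isomorphisms and the two constructions of Step 1 coincide. Hence $n_X=1$.

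### Step 3. The other coefficients vanish

Fix $Y\neq X$ in the sum. Choose an algebraic Whitney stratification adapted to $Rf_*\mathbb C_Z$ in which each subvariety in the sum is the closure of a stratum. Let $S$ be the stratum dense in $Y$. Choose $(x,\xi)\in\Lambda_Y$ with $x\in S$, lying on the conormal variety of no other stratum. Then $\xi\ne0$, since $(x,0)\in\Lambda_X$.

**(a) Choice of a sphere.** Take holomorphic coordinates $w$ centered at $x$ on an open set $U\subset M$. For $t>0$, put
$$\ell=2\operatorname{Re}\sum_i\xi_iw_i,\qquad \rho=\ell+t|w|^2,\qquad \varphi=\rho\circ f.$$
Then $\partial\rho(x)=\xi$, and $\Sigma=\{\rho=0\}$ is a sphere through $x$ of radius $|\xi|/t$. For all large $t$, this sphere lies in $U$ and $\rho$ is a test function.

By Sard's theorem, we can choose such a $t$ for which $-t$ is a regular value of
$$\psi=(\ell/|w|^2)\circ f\quad\text{on } f^{-1}(U\setminus\{x\}).$$
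Since $\varphi=(|w|^2\circ f)(\psi+t)$, the function $\varphi$ has no critical point over $\Sigma\setminus\{x\}$.

Let $G\subset T^*U$ be the graph of $\partial\rho$. It meets $\Lambda_Y$ transversally at $(x,\xi)$, because $x$ is a nondegenerate critical point of $\rho|_S$. So over a small neighborhood $U'$ of $x$, the intersection $G\cap L$ is this single point.

A point $z$ is critical for $\varphi$ exactly when $(z,\partial\rho(f(z)))\in K$, and then $p$ sends this pair into $G\cap L$. Hence $\varphi$ has no critical point over $U'\setminus\{x\}$ either.

As $f$ is proper, $f(\operatorname{Crit}\varphi)\setminus\{x\}$ is therefore closed in $U$ and disjoint from $\Sigma$. It misses the compact shell $\{|\rho|\le\varepsilon\}$ for small $\varepsilon>0$. Consequently
$$N=\varphi^{-1}[-\varepsilon,\varepsilon]$$
is a compact manifold with boundary, and all critical points of $\varphi$ in $N$ lie in $f^{-1}(x)$. Put $N_-=\varphi^{-1}(-\varepsilon)$. We compute $\chi(N,N_-)$ in two ways.

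**(b) $\chi(N,N_-)=\pm n_Y$.** Let $V$ be the total space of $f^*T^*M$ over $f^{-1}(U')$, so that $p:V\to T^*U'$ is proper. Let $u\in H^{2d}(V,V\setminus K)$ be the pullback of the Thom class by $s$. Let $v\in H^{2m}(T^*U',T^*U'\setminus G)$ be the Thom class of $G$.

By (B), $p_*(u\cap[V])$ is the cycle of Step 2 restricted over $U'$. The graph $G$ meets $L$ there only once, transversally and on $\Lambda_Y$. The projection formula gives
$$\pm n_Y=\deg\big(v\cap p_*(u\cap[V])\big)=\deg\big(u\cap(p^*v\cap[V])\big)=\pm\deg\big(u\cap[p^{-1}G]\big).$$
The degrees are defined because $K\cap p^{-1}G$ is compact. The last equality holds because $p$ is an isomorphism on the fibers of the bundles, and so is transverse to $G$.

Now $p^{-1}G$ is a copy of $f^{-1}(U')$, embedded by $z\mapsto(z,\partial\rho(f(z)))$. On it, $s$ is the section $\partial\varphi$. So the last degree is, up to sign, the total index of $d\varphi$ on $N$. By (C), this index is $\chi(N,N_-)$.

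**(c) $\chi(N,N_-)=0$.** Put $\mathcal H=R\Gamma_{\{\varphi\ge0\}}\mathbb C$ on $f^{-1}(U)$. By proper base change, the Morse group of $Rf_*\mathbb C_Z$ for $\rho$ is $H^*(f^{-1}(x);\mathcal H)$.

At a point of $\varphi^{-1}(0)\setminus f^{-1}(x)$, the function $\varphi$ is regular. The stalk of $\mathcal H$ there is the cohomology of a ball relative to an open half-ball, which is zero. Thus the Morse group equals
$$H^*(\varphi^{-1}(0);\mathcal H)=\varinjlim_{\delta\to0}H^*\big(\varphi^{-1}(-\delta,\delta),\ \varphi^{-1}(-\delta,0)\big)=H^*(N,N_-).$$
The first equality holds because the sets $\varphi^{-1}(-\delta,\delta)$ form a neighborhood basis of the compact set $\varphi^{-1}(0)$. The second follows from the gradient flow, since $\varphi$ has no nonzero critical value on $N$.

So $\chi(N,N_-)$ is, up to sign, the coefficient of $\Lambda_Y$ in the characteristic cycle of $Rf_*\mathbb C_Z[d]\cong IC_X$. This coefficient is zero by hypothesis.

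Together, (b) and (c) give $n_Y=0$ for every $Y\ne X$. This proves (2), and with it the theorem. ∎

## References

- **[A1]** P. Aluffi, *Shadows of blow-up algebras*, Tohoku Math. J. 56 (2004), 593–619.
- **[A2]** P. Aluffi, *Trim resolutions, stringy and Mather classes, and IC characteristic cycles*, arXiv:2512.07967.
- **[D]** A. Dubson, *Formule pour l'indice des complexes constructibles et des Modules holonomes*, C. R. Acad. Sci. Paris 298 (1984), 113–116.
- **[F]** W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- **[GJL]** W. Graham, M. Jeon and S. J. Larson, *Irreducible characteristic cycles for orbit closures of a symmetric subgroup*, arXiv:2603.28392.
- **[GM1]** M. Goresky and R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983), 77–129.
- **[GM2]** M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
- **[Je]** M. Jeon, *Mather classes of Schubert varieties via small resolutions*, arXiv:2112.03136.
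- **[Jo]** B. F. Jones, *Singular Chern classes of Schubert varieties via small resolution*, Int. Math. Res. Not. 2010, no. 8, 1371–1416. The result is Theorem 3.4 in arXiv:0804.0202.
- **[K1]** M. Kashiwara, *Systems of Microdifferential Equations*, Birkhäuser, 1983.
- **[K2]** M. Kashiwara, *Index theorem for constructible sheaves*, Astérisque 130 (1985), 193–209.
- **[KS]** M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- **[Ke]** G. Kennedy, *MacPherson's Chern classes of singular algebraic varieties*, Comm. Algebra 18 (1990), 2821–2839.
- **[M]** R. MacPherson, *Chern classes for singular algebraic varieties*, Ann. of Math. 100 (1974), 423–432.
- **[S]** C. Sabbah, *Quelques remarques sur la géométrie des espaces conormaux*, Astérisque 130 (1985), 161–192.
- **[SV]** W. Schmid and K. Vilonen, *Characteristic cycles of constructible sheaves*, Invent. Math. 124 (1996), 451–502.
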